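\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Non-Entropic Limits of Truncated Burgers Dynamics]{Stationary Shocks of the Galerkin-Truncated Burgers Equation and Failure of the Entropy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Fourier--Galerkin truncation of the inviscid Burgers equation on the circle, in the limit of infinite cutoff. This is the simplest model for the question whether a conservative spectral truncation reproduces dissipative dynamics at large scales. We prove that the truncation does not enforce the entropy condition. Every stationary weak solution, with any arrangement of shocks and expansion shocks, is a strong limit of exact stationary states of the truncated equation. We deduce that the standard Galerkin scheme can fail to converge to the entropy solution, even weakly, for fixed data. This happens for a smooth initial velocity with a force that is arbitrarily small in $L^1_tL^2_x$ and acts for an arbitrarily short time. It also happens with no force, for an initial velocity whose primitive is H\"older continuous with every exponent below one. The unforced problem for a fixed initial velocity of finite energy remains open.
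\end{abstract}

\maketitle

\section{Introduction}

An equation of ideal hydrodynamics becomes a finite, conservative dynamical system when all Fourier modes above a cutoff $K$ are discarded. Lee \cite{lee} used such {\it Galerkin truncations} in order to apply equilibrium statistical mechanics to fluids. Kraichnan \& Chen \cite{kc} later argued that they should also describe dissipative flow, because the modes near the cutoff act as a heat sink for the large scales. Simulations of the truncated Euler equations by Cichowlas et al. \cite{cichowlas} support this picture. The mathematical question is whether the limit $K\to\infty$ selects the same solutions as the limit of vanishing viscosity.

The natural test case is the Burgers equation on the circle $\T=\R/2\pi\mathbb{Z}$,
\begin{equation}\label{burgers}
\partial_tu+\tfrac12\partial_x(u^2)=f,\qquad u(0)=u_0,
\end{equation}
for which vanishing viscosity selects the unique entropy solution \cite{hopf,kruzhkov}. Its truncation is
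\begin{equation}\label{galerkin}
\partial_tu^K+\tfrac12P_K\partial_x\big((u^K)^2\big)=P_Kf,\qquad u^K(0)=P_Ku_0,
\end{equation}
where $P_K$ is the projection to wavenumbers $|k|\leq K$. The statistical mechanics of \eqref{galerkin} was studied by Majda \& Timofeyev \cite{mt}. Tadmor \cite{tadmor} observed that conservation of energy prevents strong convergence to the entropy solution after a shock has formed; see also Bardos \& Tadmor \cite{bt}. That argument is often taken to exclude weak convergence as well, but on the circle it does not suffice, for a reason recalled in Section \ref{sec:back}. The weak limit was investigated by Ray, Frisch, Nazarenko \& Matsumoto \cite{ray}. They found that the energy lost in a shock reappears far away, in localized oscillations which they named ``tygers'', and their simulations indicate that the weak limit is not the entropy solution. For later work, see \cite{vr,murugan}. Weak limits can be computed for certain integrable conservative approximations \cite{ll,gl}. For \eqref{galerkin}, however, we know of no previous case with shocks in which the limit has been identified rigorously.

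We show here that the solutions of \eqref{galerkin} can converge {\it strongly} to weak solutions that contain shocks and violate the entropy condition. In these solutions the energy absorbed at each shock is transferred by the modes at the cutoff to the expansion shocks, where it is released. The difficulty is that a shock of the truncated equation has an internal layer of width $1/K$ which is nonlocal and fully nonlinear, with no small parameter. The observation on which our proof rests is that the equation for the layer, once multiplied by the signed distance to the shock, becomes the Euler--Lagrange equation of a locally convex functional.

{\it Theorem Statement}. Let $\cP_K$ be the space of real trigonometric polynomials of degree at most $K$, and let $N=K+1$. The norms $\|\cdot\|_p$ on $\T$ refer to the measure $\mathrm{d}x/2\pi$. We call $u\in\cP_K$ a {\it stationary state of level $K$} if it is a fixed point of \eqref{galerkin} with $f=0$, that is, if
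\begin{equation}\label{steady}
P_K(u^2)=c^2
\end{equation}
for a constant $c\geq0$. Necessarily $c=\|u\|_2$. Likewise, $v\in L^2(\T)$ is a stationary weak solution of \eqref{burgers} with $f=0$ exactly when $|v|$ is constant almost everywhere.

An unforced entropy solution obeys Oleinik's one-sided Lipschitz bound and so has no upward jumps \cite{dafermos}. By periodicity, it is therefore stationary on a time interval only if it is constant. Thus every non-constant stationary weak solution violates the entropy condition. A {\it step function} will always mean a non-constant function on $\T$ with two values $\pm c$ and finitely many jumps.

\begin{theorem}\label{main}
The truncated Burgers equation has the following properties.

\noindent
(i) There is an odd continuous function $U$ on $\R$, with $U(X)\to1$ as $X\to+\infty$, for which the following holds. Let $v$ be a step function with values $\pm1$ and jumps at $\xi_1,\dots,\xi_{2J}$. For all large $K$ there are $u_K\in\cP_K$ and points $x_j=\xi_j+O(1/K)$ such that $P_K(u_K^2)=1$, $\|u_K\|_\infty\leq3$, and
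\begin{equation}\label{profile}
\lim_{K\to\infty}\ \sup_{x\in\T}\Big|u_K(x)-\sigma(x)\,U\big(N\dist(x,\{x_1,\dots,x_{2J}\})\big)\Big|=0 .
\end{equation}
Here $\sigma$ is obtained from $v$ by moving each jump from $\xi_j$ to $x_j$. In particular, $u_K\to v$ in $L^p(\T)$ for all $p<\infty$.

\noindent
(ii) Let $c>0$. The weak $L^2$ limits as $K\to\infty$ of solutions of \eqref{steady} are exactly the functions with $|v|\leq c$ almost everywhere. The strong limits are exactly the functions with $|v|=c$ almost everywhere.

\noindent
(iii) For every $\varepsilon\in(0,1)$ there are a trigonometric polynomial $u_0$, a time $t_*\leq\varepsilon$, a force with
\[
\int_0^\infty\|f(t)\|_2\dd t\leq\varepsilon,\qquad f(t)=0\ \text{ for }t\geq t_*,
\]
and cutoffs $K_n\to\infty$, such that the solutions $u^{K_n}$ of \eqref{galerkin} converge in $C([0,T],L^2(\T))$, for every $T$, to a weak solution $u$ of \eqref{burgers}. For $t\geq t_*$ this solution is stationary and $\|u(t)-\sgn\sin x\|_2\leq\varepsilon$. It is not the entropy solution.

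\noindent
(iv) There are a non-constant distribution $u_0=\mathrm{const}+\psi_0'$, with $\psi_0\in C^\alpha(\T)$ for all $\alpha<1$, and cutoffs $K_n\to\infty$, such that the solutions of \eqref{galerkin} with $f=0$ satisfy $u^{K_n}(t)\to u_0$ in distributions, locally uniformly in $t\geq0$. This limit is not the entropy solution given by Hopf's formula \cite{hopf}.
\end{theorem}

Some comments on the scope of the theorem are in order.

\begin{rem}
{\rm The theorem does not decide the case $f=0$ with a fixed $u_0\in L^2(\T)$, such as the case $u_0=\sin x$ simulated in \cite{ray}. In part (i) there is no force, and the discrete initial data converge strongly to $v$, but they are not the projections $P_Kv$. Parts (iii) and (iv) use the standard initialization, at the price of a small force in (iii) and a datum of infinite energy in (iv). We also make no claim that the stationary states are dynamically stable.}
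\end{rem}

\begin{rem}
{\rm The space $L^1_tL^2_x$ is the natural class of forces for the energy estimate of \eqref{galerkin}. It is the class used by Albritton, Bru\'e \& Colombo \cite{abc} for non-uniqueness of Leray solutions. For Burgers, the entropy solution remains unique in this class and depends continuously on $(u_0,f)\in L^1_x\times L^1_tL^1_x$ \cite{kruzhkov}. The failure in (iii) is thus a defect of the truncation alone.}
\end{rem}

\begin{rem}
{\rm Stationary expansion shocks are a classical defect of some difference schemes \cite{hhl}. They also occur trivially in the aliased collocation method in conservation form, since a grid function with values $\pm1$ has constant square. No such shortcut is available for \eqref{galerkin}, or for the equivalent de-aliased collocation method, because a non-constant trigonometric polynomial never has constant square.}
\end{rem}

\begin{rem}
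{\rm The unforced equation \eqref{galerkin} is Galilean invariant. Part (i) therefore yields exact traveling waves $s+c\,u_K(x-st)$, which converge to weak solutions alternating between any two given states $s\pm c$.}
\end{rem}

\section{Theoretical and Numerical Background}\label{sec:back}

This section explains what conservation of energy implies about the limit and describes the mechanism behind the theorem. Nothing in it is needed for the proofs in Section \ref{sec:proofs}.

Take $f=0$ and $u_0\in L^2(\T)$. Since $\|u^K(t)\|_2$ is constant in time, we have along a subsequence $u^K\rightharpoonup u$ and $(u^K)^2\rightharpoonup u^2+\mathcal{R}$, where the Reynolds stress $\mathcal{R}$ is a nonnegative measure. For almost every time,
\[
\partial_tu+\tfrac12\partial_x(u^2+\mathcal{R})=0,\qquad
\frac1{2\pi}\mathcal{R}(t,\T)=\|u_0\|_2^2-\|u(t)\|_2^2 .
\]
The convergence is strong if and only if $\mathcal{R}=0$, which is impossible for an entropy solution with shocks. On the other hand, $u$ is a weak solution as soon as $\mathcal{R}$ is independent of $x$. The dissipated energy could thus be stored in a spatially uniform heat bath, with no effect on $u$, as in the scenario of \cite{kc}. Locality cannot be invoked against this possibility, because the local energy balance
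\[
\partial_t\big(\tfrac12(u^K)^2\big)+\partial_x\big(\tfrac13(u^K)^3\big)=\tfrac12u^K(I-P_K)\partial_x\big((u^K)^2\big)
\]
has a source that couples distant points through the modes at the cutoff.

The simulations of \cite{ray} display this source at work. A shock emits a wave of wavenumber close to $K$, which deposits energy at points of positive strain that move with the speed of the shock. Those authors also noted that a structure resembling an expansion shock forms at such a point. Our stationary states are exact solutions in which emission and absorption balance. The first non-trivial example is
\[
u_3=\sqrt{8/5}\,\big(\sin x+\tfrac12\sin3x\big).
\]
For large $K$, the states constructed below have at a distance $X/N$ from a jump, $1\ll X\ll N$, the approximate form
\[
|u_K|\approx1-\tau\sqrt{\frac{2}{\pi X}}\,\cos\Big(X+\frac\pi4\Big).
\]
This wave decays more slowly than a Gibbs oscillation. The computation in Lemma \ref{lem:flux} shows that it exchanges energy with the jump at the rate $\tau^2$. A shock between the states $\pm1$ absorbs energy at the rate $2/3$. This fixes the amplitude
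\[
\tau_*=\sqrt{2/3},
\]
which is used throughout the proof.

\section{Proof of the Main Theorem}\label{sec:proofs}

Most of the work is in part (i). We first construct the shock layer on the line by convex minimization. We then join copies of it on the circle by a Lyapunov--Schmidt reduction, in which the reduced equations are the energy balances at the jumps. The other parts are deduced from (i).

The {\it spectrum} of a function is the support of its Fourier transform. We write $\widehat F(\lambda)=\int_\R Fe^{-i\lambda X}\dd X$ on the line and $\widehat F(k)=\frac1{2\pi}\int_\T Fe^{-ikx}\dd x$ on the circle, and we set $Q_K=I-P_K$.

\subsection{Proof of (i)}

We use the following classical facts.

\medskip\noindent
{\bf Bessel functions \cite{watson}}: {\it For $X>0$,
\[
J_0(X)=\frac2\pi\int_0^1\frac{\cos\lambda X}{\sqrt{1-\lambda^2}}\dd\lambda=\frac2\pi\int_1^\infty\frac{\sin\lambda X}{\sqrt{\lambda^2-1}}\dd\lambda,
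\qquad |J_1(X)|\leq\min(X/2,\,0.6).
\]
The function $J_0$ has exactly one zero in $(0,5.5]$. The Hankel transform $\varphi\mapsto\int_0^\infty\varphi(X)J_1(\lambda X)X\dd X$ is an isometric involution of $L^2((0,\infty),X\dd X)$.}

\medskip\noindent
{\it The shock layer on the line:} For functions on $\R$ put
\[
\|\varphi\|^2=\frac12\int_\R\varphi(X)^2|X|\dd X .
\]
Let $\cB$ be the space of real, bounded, continuous functions with spectrum in $[-1,1]$ and $\|\varphi\|<\infty$. Let $\cB_0\subset\cB$ consist of the Schwartz functions with spectrum in $(-1,1)$.

\begin{lemma}\label{lem:space}
$\cB$ is a Hilbert space, $\cB_0$ is dense in it, and $\sup|\varphi|\leq2\|\varphi\|$. If $\varphi\in\cB$ is odd, then
\begin{equation}\label{point}
|\varphi(X)|\leq\min(|X|/4,\,0.43)\,\|\varphi\| .
\end{equation}
\end{lemma}

{\it Proof.} Each $\varphi\in\cB$ lies in $L^2(\R)$, and Fourier inversion gives
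\[
\pi\sup\varphi^2\leq\int\varphi^2\dd X\leq2\sup\varphi^2+2\|\varphi\|^2 .
\]
This proves the uniform bound, and hence completeness. Take an even $\chi\in\cB_0$ with $\chi(0)=1$. The functions $\varphi(aX)\chi(a'X)$ with $0<a'<1-a$ belong to $\cB_0$, have the parity of $\varphi$, and converge to $\varphi$ as $a\uparrow1$.

It suffices to prove \eqref{point} for odd $\varphi\in\cB_0$. By the second formula for $J_0$, the function $\sgn(X)J_0(\lambda X)$ has no spectrum in $(-\lambda,\lambda)$. Therefore $\int_0^\infty\varphi(X)J_0(\lambda X)\dd X=0$ for $\lambda\geq1$. Differentiating in $\lambda$, we see that the Hankel transform of $\varphi$ vanishes for $\lambda>1$. By inversion and the Cauchy--Schwarz inequality,
\[
\varphi(X)^2\leq\|\varphi\|^2\int_0^1J_1(\lambda X)^2\lambda\dd\lambda\leq\|\varphi\|^2\min(X^2/16,\,0.18).\qquad\qed
\]

We next write down an approximate layer. Define
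\[
Z_0(X)=\frac2\pi\int_1^\infty\frac{e^{i\lambda X}\dd\lambda}{\lambda\sqrt{\lambda^2-1}},\qquad
Z_\infty(X)=\sqrt{\frac2\pi}\,e^{iX}(-iX)^{-1/2},\qquad D=Z_0-Z_\infty,
\]
with the principal branch of the root. All three have spectrum in $[1,\infty)$ and are conjugated by $X\mapsto-X$. Moreover $|Z_0|\leq Z_0(0)=1$, and
\[
L(X):=\int_0^XJ_0(y)\dd y=\sgn(X)\,\big(1-\re Z_0(X)\big)
\]
has spectrum in $[-1,1]$. For $X>0$, moving the contour to $\lambda=1+iy$ gives
\[
\frac{Z_0(X)}{Z_\infty(X)}=\sqrt{\frac X\pi}\int_0^\infty m(y)\,y^{-1/2}e^{-yX}\dd y,\qquad m(y)=(1+iy)^{-1}(1+iy/2)^{-1/2}.
\]
The right side is the average of $m$ for a probability density with first and second moments $1/(2X)$ and $3/(4X^2)$. Also, $m(-y)$ is the characteristic function of a sum of two independent Gamma variables, whose first and second moments are $5/4$ and $43/16$. Hence $|m|\leq1$, $|m-1|\leq\frac54y$ and $\re m\geq1-\frac{43}{32}y^2$. Using $1-|a|^2\leq2(1-\re a)$, we obtain for $X>0$
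\begin{equation}\label{Zbounds}
0\leq\frac{2}{\pi X}-|Z_0(X)|^2\leq\frac{1.29}{X^3},\qquad |D(X)|\leq\min\big(2X^{-1/2},X^{-3/2}\big).
\end{equation}

We need two more elementary functions of $X>0$:
\begin{align*}
h(X)&=\frac2\pi\int_X^\infty\frac{1-\cos y}{y^2}\dd y=\frac2\pi\int_0^\infty\min(1,\lambda^{-1})\sin\lambda X\dd\lambda,\\
\kappa(X)&=\frac{X-\sin X}{X^2}=\int_0^1(1-\lambda)\sin\lambda X\dd\lambda .
\end{align*}
The odd extensions of $1-h$ and $\kappa$ have spectrum in $[-1,1]$. Integration by parts and Parseval's identity give
\begin{align}
&0\leq h\leq\min\Big(1,\frac4{\pi X}\Big),&&\Big|h-\frac2{\pi X}\Big|\leq\frac4{\pi X^2},&&\int_0^\infty h^2\dd X=\frac4\pi,\label{hb}\\
&0\leq\kappa\leq\min\Big(\frac12,\frac2X\Big),&&\Big|\kappa-\frac1X\Big|\leq\frac1{X^2},&&\int_0^\infty\kappa^2\dd X=\frac\pi6.\label{kb}
\end{align}
For real $\tau$ set
\begin{gather*}
b_\tau=\frac{2(1-\tau)}\pi-\frac{\tau^2}{2\pi},\qquad e_\tau(X)=-(1-\tau)h(|X|)+b_\tau\kappa(|X|),\\
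V_\tau=\sgn(X)\,(1-\tau\re Z_0+e_\tau),\qquad
r_\tau=\big(2e_\tau+\tfrac12\tau^2|Z_0|^2\big)+e_\tau\,(e_\tau-2\tau\re Z_0).
\end{gather*}
For $X>0$ we have $V_\tau=\tau L+(1-\tau)(1-h)+b_\tau\kappa$. Thus $V_\tau$ is odd, with spectrum in $[-1,1]$. The even function $r_\tau$ is its residual, in the sense that
\[
V_\tau^2-1=-2\tau\re Z_0+\tfrac12\tau^2\re (Z_0^2)+r_\tau,
\]
where the first two terms on the right have no spectrum in $(-1,1)$. The constant $b_\tau$ is chosen so that
\begin{equation}\label{etail}
e_\tau(X)=-\frac{\tau^2}{2\pi|X|}+O(X^{-2}).
\end{equation}
Together with \eqref{Zbounds}, this gives $r_\tau=O((1+|X|)^{-3/2})$, so that $\|r_\tau\|<\infty$. Being polynomial in $\tau$, the function $r_\tau$ is locally Lipschitz in $\tau$ for this norm.

\begin{lemma}\label{lem:numbers}
Let $V=V_{\tau_*}$ and $r=r_{\tau_*}$. Then $|V|\leq1.83$, $V(X)\geq0.74X$ on $[0,1]$, $V\geq0.67$ on $[1,\infty)$, and $\|r\|\leq0.86$.
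\end{lemma}

{\it Proof.} We drop the subscripts and note that $\tau=0.81649\ldots$, $1-\tau=0.18350\ldots$ and $b=0.01071\ldots$. The upper bound follows from $0\leq L\leq2$ on $[0,\infty)$. For the lower bounds, use $V\geq\tau L+(1-\tau)(1-h)$ and the alternating series
\[
L(X)=X-\frac{X^3}{12}+\frac{X^5}{320}-\frac{X^7}{16128}+\cdots .
\]
Its first two terms give $L\geq\frac{11}{12}X$ on $[0,1]$, and its first four terms give $L(4)\geq0.85$. On $[0,5.5]$ the function $L$ first increases and then decreases. Hence $L\geq0.85$ and $V\geq0.69$ on $[1,4]$. By \eqref{Zbounds},
\[
L\geq1-\sqrt{2/(5.5\pi)}\geq0.659\quad\text{on }[5.5,\infty),
\]
and the same bound then holds on $[4,\infty)$. There $1-h\geq0.76$ by \eqref{hb}, so $V\geq0.659\tau+0.76(1-\tau)\geq0.67$.

Write $r=r_1+r_2$ as in its definition. Then
\[
r_1=\big(\tfrac13|Z_0|^2+2b\kappa\big)-2(1-\tau)h
\]
is a difference of two functions with values in $[0,0.37]$, so $|r_1|\leq0.37$. By \eqref{Zbounds}--\eqref{kb}, also $|r_1|\leq0.49X^{-2}+0.43X^{-3}$, which is at most $0.78X^{-2}$ for $X\geq\frac32$. Splitting the integral at $X=\frac32$,
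\[
\|r_1\|^2\leq\tfrac98(0.37)^2+\tfrac29(0.78)^2<(0.54)^2 .
\]
Next, $|e|\leq\max((1-\tau)h,\,b\kappa)$. So \eqref{hb} and \eqref{kb} give $\sqrt X|e|\leq0.21$ and
\[
\int_0^\infty e^2\dd X\leq\frac4\pi(1-\tau)^2+\frac\pi6b^2<(0.21)^2 .
\]
Finally $2\tau\sqrt X|Z_0|\leq2\tau\sqrt{2/\pi}\leq1.31$. Therefore $\|r_2\|\leq(0.21+1.31)\cdot0.21<0.32$. \qed

\begin{lemma}\label{lem:layer}
There is an odd $\delta\in\cB$ such that
\begin{equation}\label{layer}
\int_\R(r+2V\delta+\delta^2)\,\varphi\,X\dd X=0\qquad\text{for all }\varphi\in\cB .
\end{equation}
The function $U=V+\delta$ satisfies $|U|\leq2.5$, $U(X)\geq0.02\min(X,1)$ for $X\geq0$, and $U(X)\to1$ as $X\to+\infty$.
\end{lemma}

{\it Proof.} Consider the functional
\[
I(\delta)=\int_0^\infty\big(r\delta+V\delta^2+\tfrac13\delta^3\big)X\dd X
\]
on the odd functions in $\cB$ with $\|\delta\|\leq\frac32$. On this ball, \eqref{point} gives $|\delta|\leq\min(3X/8,\,0.645)$. Hence $V+\delta\geq0.02\min(X,1)$ for $X\geq0$, and $I$ is convex. It is also continuous, so it attains its minimum.

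Suppose that $\|\delta\|=\frac32$. We have $2V+\delta\geq0$ on $[0,1]$ and $2V+\delta\geq0.695$ on $[1,\infty)$. Also $\int_0^1\delta^2X\dd X\leq\|\delta\|^2/64$ by \eqref{point}. Thus
\[
I'(\delta)\delta=\int_0^\infty\big(r\delta+(2V+\delta)\delta^2\big)X\dd X\geq0.695\cdot\tfrac{63}{64}\cdot\tfrac94-0.86\cdot\tfrac32>0 .
\]
The minimizer is therefore interior, and \eqref{layer} holds for odd $\varphi$. For even $\varphi$ it holds by parity. Finally, $\delta$ vanishes at infinity, as a uniform limit of Schwartz functions. \qed

\medskip\noindent
{\it The wave between the jumps:} Fix a step function $v$ as in (i), and let $s_j=\pm1$ be the sign of its jump at $\xi_j$. These signs alternate around the circle. Let $\eta>0$ be small. Until the end of this subsection, constants implied by $\lesssim$ and $\asymp$ depend only on $v$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and may also depend on $\eta$. All estimates are uniform in the parameter
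\[
\theta=(\theta_1,\dots,\theta_{2J-1})\in[-\eta,\eta]^{2J-1}.
\]
Define $\theta_{2J}$ by $\sum_js_j\theta_j=0$, and put $\tau_j=(\frac23+\theta_j)^{1/2}$. Then $\sum_js_j\tau_j^2=0$. For points $x_j$ near $\xi_j$, let
\[
\rho(x)=\pm\prod_{j=1}^{2J}2\sin\frac{x-x_j}2\ \in\cP_J,\qquad \sigma=\sgn\rho,\qquad X(x)=N\dist(x,\{x_1,\dots,x_{2J}\}),
\]
with the sign chosen so that $\sigma$ jumps by $2s_j$ at $x_j$. We write $z=e^{ix}$ and $z_j=e^{ix_j}$.

\medskip\noindent
{\bf Fej\'er--Riesz theorem \cite[\S1.2]{szego}}: {\it A nonnegative $w\in\cP_n$ equals $|p(z)|^2$ for a polynomial $p$ of degree at most $n$. If $w>0$, there is a unique such $p$ with $p(0)>0$ and no zeros in $|z|\leq1$.}
\medskip

In the second case $\log p$ is the Herglotz integral of $\frac12\log w$, so $p$ depends smoothly on $w$.

\begin{lemma}\label{lem:wave}
For small $\eta$ and large $N$ there are points $x_j=\xi_j+O(1/N)$ and a function $g\in L^1(\T)$, both continuous in $\theta$, with the following properties. The function $g$ has only frequencies $\geq0$, the function $\sigma g$ has only frequencies $\leq-1$, and
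\begin{equation}\label{modulus}
\sigma|g|^2=\frac1\pi\sum_js_j\tau_j^2\cot\frac{x-x_j}2 .
\end{equation}
Moreover $g$ is smooth away from the $x_j$, and $Y:=N^{-1/2}e^{iNx}g$ satisfies near $x_j$
\begin{equation}\label{Ylocal}
Y(x)=\tau_jZ_\infty\big(N(x-x_j)\big)\,a_j(x),\qquad a_j(x_j)=1,
\end{equation}
where the functions $a_j$ are smooth, uniformly in $N$ and $\theta$.
\end{lemma}

{\it Proof.} First let the $x_j$ be arbitrary points near $\xi_j$, and let $w$ be the right side of \eqref{modulus} multiplied by $\rho$. This is a trigonometric polynomial of degree at most $J$. Its top coefficients are multiples of $\sum_js_j\tau_j^2=0$, so $w\in\cP_{J-1}$.

We claim that $w>0$ when $\theta=0$. This is clear at the points $x_j$. At any other $x$, order the jumps by increasing $x-x_j\in(0,2\pi)$. The cotangents then decrease strictly, and the signs $s_j$ alternate, starting with $\sigma(x)$. Grouping the terms in pairs proves the claim. By continuity, $w>0$ for small $\eta$. Let $p$ be its Fej\'er--Riesz factor and put
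\[
g=p(z)\prod_j(1-z/z_j)^{-1/2}.
\]
Then \eqref{modulus} holds, and $g$ belongs to the Hardy space $H^1$ of the disk.

The ratio $(1-z/z_j)^{1/2}/(1-z_j/z)^{1/2}$ has square $-z/z_j$ and changes sign as $x$ crosses $x_j$. Consequently
\begin{equation}\label{exterior}
\sigma g=\mathrm{const}\cdot z^{-J}p(z)\prod_j(1-z_j/z)^{-1/2}.
\end{equation}
This function is in $H^1$ of the exterior of the disk. It vanishes at infinity because $\deg p\leq J-1$, so it has only frequencies $\leq-1$.

Near $x_j$ we have $g=\gamma_j(-i(x-x_j))^{-1/2}a_j(x)$, with $a_j$ smooth and $a_j(x_j)=1$. By \eqref{modulus}, $|\gamma_j|=\tau_j\sqrt{2/\pi}$. Thus \eqref{Ylocal} holds if $e^{iNx_j}\gamma_j>0$. Let $n_j$ be an integer nearest to $N\xi_j/2\pi$, and choose smooth branches of $\arg\gamma_j$. For large $N$ the system
\[
x_j=N^{-1}\big(2\pi n_j-\arg\gamma_j(x_1,\dots,x_{2J},\theta)\big),\qquad j=1,\dots,2J,
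\]
is a contraction, and its solution has the required properties. \qed

\medskip
The analogue on the circle of the norm $\|\cdot\|$ is
\[
\|\varphi\|_\rho^2=N^2\int_\T\varphi^2|\rho|\dd x\asymp N\int_\T\varphi^2X(x)\dd x .
\]
For $\varphi\in\cP_K$ we have $\sup\varphi^2\leq(N/\pi)\int\varphi^2\dd x$. Hence the set $\{X(x)\leq\pi/(8J)\}$ carries at most half of $\int\varphi^2\dd x$. It follows that $\|\varphi\|_\rho^2\asymp N\int\varphi^2(1+X)\dd x$, and that this remains true if the set is removed from the integral. Using the Cauchy--Schwarz inequality and Lemma \ref{lem:layer}, we conclude that for $\varphi\in\cP_K$
\begin{equation}\label{poly}
\|\varphi\|_\infty+N^{1/2}\|\varphi\|_2+\frac{N}{\sqrt{\log N}}\|\varphi\|_1\lesssim\|\varphi\|_\rho,\qquad
\|\varphi\|_\rho^2\lesssim N^2\int_\T U(X(x))\,\varphi^2|\rho|\dd x .
\end{equation}

\medskip\noindent
{\it The approximate solution on the circle:} For $F\in L^1(\R)$, Poisson summation gives
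\begin{equation}\label{poisson}
[F](x):=\sum_{n\in\mathbb{Z}}F\big(N(x+2\pi n)\big),\qquad \widehat{[F]}(k)=\frac1{2\pi N}\widehat F(k/N).
\end{equation}
With symmetric partial sums and $k\neq0$, this also holds for $F=X/(1+X^2)$, whose periodization is a conjugate Poisson kernel. It therefore holds for any sum of an integrable function and a multiple of this one. We also use the following standard result.

\medskip\noindent
{\bf Fourier coefficients of algebraic singularities \cite[Ch.~4--5]{lighthill}}: {\it Let $F$ be smooth on $\T$ away from finitely many points $x_j$. Suppose that $F=H_j(x-x_j)a_j(x)$ near $x_j$, with $H_j$ homogeneous of degree $-\frac12$ and $a_j$ smooth. Then
\[
\widehat F(m)=\frac1{2\pi}\sum_ja_j(x_j)\widehat H_j(m)e^{-imx_j}+O(|m|^{-3/2}).
\]
The constant is uniform when the smooth data range over a bounded set and the $x_j$ stay separated.}

\begin{lemma}\label{lem:approx}
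For small $\eta$ and $N\geq N(\eta)$ there is $\bar u\in\cP_K$, continuous in $\theta$, such that
\begin{align}
&\sup_x|\sigma\bar u-U(X(x))|\lesssim\eta,\label{A1}\\
&\Big|N^2\int_\T(\bar u^2-1)\rho\varphi\dd x\Big|\lesssim\eta\|\varphi\|_\rho\qquad\text{for all }\varphi\in\cP_{K-J},\label{A2}\\
&\|\sigma\bar u-1\|_2^2+\|\sigma\bar u-1+\re Y\|_1=O(N^{-1}\log N).\label{A3}
\end{align}
\end{lemma}

{\it Proof.} On the line we have
\begin{equation}\label{split}
V_\tau=\sgn-\tau\sgn\cdot\re Z_\infty+y_\tau,\qquad y_\tau=\sgn\cdot(e_\tau-\tau\re D).
\end{equation}
We imitate this on the circle by setting
\[
\tilde u=\sigma-\sigma\re Y+\sum_js_j[y_{\tau_j}](x-x_j).
\]

We first show that $\tilde u$ is almost in $\cP_K$. Let $k\geq N$, and compare each of the three terms of $\tilde u$ with the corresponding term $F_\tau$ of \eqref{split}. For the first and third terms, the $k$-th Fourier coefficient is exactly
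\begin{equation}\label{coeff}
\frac1{2\pi N}\sum_js_je^{-ikx_j}\widehat{F_{\tau_j}}(k/N).
\end{equation}
At $k=N$, the transforms on the line are understood as limits from the right.

For the second term, note that $\sigma Y$ has no frequencies $\geq N$, by Lemma \ref{lem:wave}. Likewise $\sgn\cdot Z_\infty=i\sqrt{2/\pi}\,e^{iX}(iX)^{-1/2}$ has no spectrum in $(1,\infty)$. So only their complex conjugates contribute. We apply the quoted result to $\sigma g$ with $m=-k-N$, and use \eqref{Ylocal} and homogeneity. This shows that \eqref{coeff} holds for the second term with an error $O(N^{-1/2}k^{-3/2})$. Since $\widehat{V_\tau}$ vanishes on $(1,\infty)$, the three expressions \eqref{coeff} add up to zero. Thus
\begin{equation}\label{leak}
\|Q_K\tilde u\|_2=O(N^{-3/2}),\qquad\|Q_K\tilde u\|_\infty=O(N^{-1}).
\end{equation}

We next describe $\tilde u$ in physical space. Put
\[
Z=Y+\sum_j\tau_j[D](x-x_j),\qquad E=\sigma\sum_js_j[\sgn\cdot e_{\tau_j}](x-x_j).
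\]
Then $Z$ has only frequencies $\geq N$. In the periodizations of $D$ and of $\sgn\cdot D$, all terms except the one centered at the nearest jump add up to $O(N^{-3/2})$, by \eqref{Zbounds}. Hence $\sigma\tilde u=1-\re Z+E+O(N^{-3/2})$. Writing $X=X(x)$, we have
\begin{equation}\label{ZE}
\begin{gathered}
Z=O\big((1+X)^{-1/2}\big),\qquad Z-Y=O(X^{-3/2}),\\
E=O\big((1+X)^{-1}\big),\qquad E+\tfrac14|Y|^2=O(X^{-2}).
\end{gathered}
\end{equation}
The first line follows from \eqref{Zbounds} and \eqref{Ylocal}. The second follows from \eqref{etail}, \eqref{modulus} and the identity $\sum_n(x+2\pi n)^{-1}=\frac12\cot\frac x2$. Consequently
\begin{equation}\label{square}
\begin{gathered}
\tilde u^2-1=-2\re Z+\tfrac12\re (Z^2)+\tilde r+O(N^{-3/2}),\\
\tilde r=\big(2E+\tfrac12|Z|^2\big)+E(E-2\re Z)=O\big((1+X)^{-3/2}\big).
\end{gathered}
\end{equation}
Furthermore, at $x=x_j+y/N$ with $y$ in a bounded set, we have $Z=\tau_jZ_0(y)+o(1)$ and $E=e_{\tau_j}(y)+o(1)$. There $\tilde u=s_jV_{\tau_j}(y)+o(1)$ and $\tilde r=r_{\tau_j}(y)+o(1)$.

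Now choose an odd $d\in\cB_0$ with $\|d-\delta\|\leq\eta$, and define
\[
\bar u=P_K\tilde u+B,\qquad B=\sum_js_j[d](x-x_j)\ \in\cP_K .
\]
Since $B=O((1+X)^{-2})$, the bound \eqref{A3} follows from \eqref{Zbounds}, \eqref{leak} and \eqref{ZE}. For \eqref{A1}, take $M=M(\eta)$ so large that $\sigma\bar u$ and $U(X)$ are both within $\eta$ of $1$ when $X\geq M$ and $N$ is large. For $X\leq M$, use the local asymptotics and $\sup|V_{\tau_j}+d-U|\lesssim\eta$.

It remains to prove \eqref{A2}. Since $\rho\varphi\in\cP_K$, the terms $\re Z$ and $\re(Z^2)$ in \eqref{square} do not contribute. The errors in \eqref{leak} and \eqref{square} have norm $\|\cdot\|_\rho=O(N^{-1/2})$. We must therefore estimate
\[
N^2\int_\T R\,\rho\varphi\dd x,\qquad R=\tilde r+2\tilde uB+B^2=O\big((1+X)^{-3/2}\big).
\]
Take any sequence $N\to\infty$, with parameters $\theta$ and polynomials $\varphi$ depending on $N$, and with $\|\varphi\|_\rho=1$. By \eqref{poly} and Bernstein's inequality, we may pass to a subsequence along which $\theta$ converges and each $\varphi(x_j+\cdot/N)$ converges locally uniformly to some $\varphi_j$. The limits are bounded and have spectrum in $[-1,1]$, and $\|\varphi_j\|\lesssim1$ by Fatou's lemma. Thus $\varphi_j\in\cB$. The region $X\geq M$ contributes $O(M^{-1/2})$, by the Cauchy--Schwarz inequality. So the integral converges to
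\[
\sum_j\rho'(\xi_j)\int_\R\big(r_{\tau_j}+2V_{\tau_j}d+d^2\big)\varphi_j\,y\dd y,
\]
where $\rho$ and $\tau_j$ now denote their limits. The expression in parentheses differs from $r+2V\delta+\delta^2$ by a function of norm $\|\cdot\|\lesssim\eta$. By \eqref{layer}, the limit has modulus $\lesssim\eta$. This proves \eqref{A2}. \qed

\medskip\noindent
{\it Reduction to finitely many equations:} The convexity used in Lemma \ref{lem:layer} now allows us to solve all but $2J$ of the equations \eqref{steady}.

\begin{lemma}\label{lem:reduce}
For small $\eta$ and $N\geq N(\eta)$ there are $u\in\cP_K$ and real numbers $\beta_1,\dots,\beta_{2J}$, continuous in $\theta$, such that
\begin{equation}\label{beta}
\int_\T(u^2-1)q\dd x=\sum_j\beta_jq(x_j)\qquad\text{for all }q\in\cP_K .
\end{equation}
The estimates \eqref{A1} and \eqref{A3} hold with $u$ in place of $\bar u$. Moreover $\|u\|_\infty\leq3$, and $u'(x_j)\neq0$ for every $j$.
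\end{lemma}

{\it Proof.} On $\cP_{K-J}$ consider
\[
I_N(\varphi)=N^2\int_\T\Big(\tfrac13(\bar u+\varphi)^3-(\bar u+\varphi)\Big)\rho\dd x .
\]
Its second derivative in a direction $\phi$ is $2N^2\int\sigma(\bar u+\varphi)\phi^2|\rho|\dd x$. By \eqref{poly} and \eqref{A1}, there are $c_0,c_1>0$, depending only on $v$, such that this is at least $c_1\|\phi\|_\rho^2$ when $\|\varphi\|_\rho\leq c_0$ and $\eta$ is small. By \eqref{A2}, the first derivative at $\varphi=0$ has norm $\lesssim\eta$. Therefore $I_N$ has a unique minimizer on this ball, and it satisfies $\|\varphi\|_\rho\lesssim\eta$. For small $\eta$ the minimizer is interior, and by uniqueness it is continuous in $\theta$.

Let $u=\bar u+\varphi$. Then $u^2-1$ is orthogonal to $\rho\,\cP_{K-J}$, which is the space of all $q\in\cP_K$ that vanish at the points $x_j$. This gives \eqref{beta}. The estimates \eqref{A1} and \eqref{A3} pass to $u$ by \eqref{poly}. Since $|U|\leq2.5$, we get $\|u\|_\infty\leq3$.

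Finally, the function $y\mapsto s_ju(x_j+y/N)$ is within $C\eta$ of $U(y)\geq0.02y$ on $[0,1]$, with $C$ depending only on $v$. By Bernstein's inequality, its second derivative is bounded by $3$. Comparing its values at $0$ and $\sqrt\eta$, we find that its derivative at $0$ is at least $0.02-(2C+\frac32)\sqrt\eta>0$. \qed

\medskip\noindent
{\it The energy balance at the jumps:} The numbers $\beta_j$ can be computed from the wave alone, without further knowledge of the layer.

\begin{lemma}\label{lem:flux}
We have $\sum_j\beta_ju'(x_j)=0$, and $s_j\beta_ju'(x_j)=2\theta_j+o(1)$ for every $j$.
\end{lemma}

{\it Proof.} The first identity is \eqref{beta} with $q=u'$. For the second, \eqref{A3} gives
\begin{equation}\label{L1}
u=\sigma-\sigma\re Y+O(N^{-1}\log N),\qquad u^2-1=-2\re Y+O(N^{-1}\log N)\qquad\text{in }L^1(\T).
\end{equation}
Fix real trigonometric polynomials $\psi_i$ with $\psi_i(\xi_j)=\delta_{ij}$. Since $Y$ has only frequencies $\geq N$, taking $q=\psi_i$ in \eqref{beta} shows that $\beta_j=O(N^{-1}\log N)$.

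Now let $\psi$ be one of the $\psi_i$, and take $q=P_K(\psi u')$. The function $Q_K(\psi u')$ has only the frequencies $\pm(N+m)$ with $0\leq m<\deg\psi$. For these $m$, \eqref{L1} yields
\begin{align*}
\widehat{\psi u'}(N+m)&=-\tfrac i2N^{1/2}\,\widehat{\psi\sigma g}(m)+O(\log N),\\
\widehat{u^2}(N+m)&=-N^{-1/2}\,\widehat g(m)+O(N^{-1}\log N).
\end{align*}
In particular $\|Q_K(\psi u')\|_\infty=O(N^{1/2})$, so \eqref{beta} becomes
\begin{equation}\label{balance}
\sum_j\beta_ju'(x_j)\psi(x_j)=\int_\T(u^2-1)\psi u'\dd x-\int_\T(u^2-1)Q_K(\psi u')\dd x+o(1).
\end{equation}
The first integral is
\[
-\int_\T\psi'\big(\tfrac13u^3-u\big)\dd x=\tfrac23\int_\T\psi'\sigma\dd x+o(1)=-\tfrac43\sum_js_j\psi(x_j)+o(1).
\]
By Parseval's identity, the second is $2\pi\re(iS)+o(1)$, where $S$ is the finite sum
\[
S=\sum_{m\geq0}\overline{\widehat g(m)}\;\widehat{\psi\sigma g}(m).
\]
Both $\bar g$ and $\sigma g$ extend holomorphically to $|\zeta|>1$. Let $H$ be the product of the extensions. Expanding in powers of $1/\zeta$, we see that
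\[
S=\lim_{a\downarrow1}\frac1{2\pi}\int_\T\psi(x)H(ae^{ix})\dd x .
\]
By \eqref{exterior}, $H$ is rational, and on the circle it equals \eqref{modulus}. Hence
\[
H(\zeta)=\frac i\pi\sum_js_j\tau_j^2\,\frac{\zeta+z_j}{\zeta-z_j},\qquad
\re\big(iH(\zeta)\big)=-\frac1\pi\sum_js_j\tau_j^2\,\frac{|\zeta|^2-1}{|\zeta-z_j|^2}.
\]
The last quotient is the Poisson kernel, so $2\pi\re(iS)=-2\sum_js_j\tau_j^2\psi(x_j)$. The right side of \eqref{balance} is therefore
\[
\sum_js_j\psi(x_j)\big(2\tau_j^2-\tfrac43\big)+o(1)=2\sum_js_j\theta_j\psi(x_j)+o(1).
\]
The matrix $(\psi_i(x_j))$ tends to the identity, and the lemma follows. \qed

\medskip
We can now complete the proof of (i). By Lemma \ref{lem:flux}, for large $N$ the continuous map
\[
\theta\longmapsto\Big(\theta_j-\tfrac12s_j\beta_ju'(x_j)\Big)_{j<2J}
\]
sends the cube $[-\eta,\eta]^{2J-1}$ into itself. By Brouwer's theorem it has a fixed point, at which $\beta_ju'(x_j)=0$ for $j<2J$. The first identity of the lemma gives the same conclusion for $j=2J$. Since $u'(x_j)\neq0$, all the $\beta_j$ vanish, and \eqref{beta} states that $P_K(u^2)=1$. Letting $\eta\to0$ sufficiently slowly as $K\to\infty$, we obtain \eqref{profile} from \eqref{A1}. The bound $x_j-\xi_j=O(1/N)$ is unaffected, since its constant in Lemma \ref{lem:wave} does not depend on $\eta$. \qed

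\subsection{Proof of (ii)}

Suppose that $u_K$ solves \eqref{steady} and $u_K\rightharpoonup v$ in $L^2$. The nonnegative functions $u_K^2$ converge weakly, as measures, to $c^2$. By weak lower semicontinuity, $\int\phi v^2\dd x\leq c^2\int\phi\dd x$ for every continuous $\phi\geq0$. Hence $|v|\leq c$. Since $\|u_K\|_2=c$, the convergence is strong if and only if $\|v\|_2=c$, which means $|v|=c$ almost everywhere.

Conversely, the step functions with values $\pm c$ are weak-$*$ dense in the ball $\{|v|\leq c\}$. By (i), each of them is a limit of solutions of \eqref{steady} bounded by $3c$. The weak-$*$ topology is metrizable on bounded sets. A diagonal argument therefore gives, for any $v$ in the ball, solutions $u_K\rightharpoonup v$ with $\|u_K\|_\infty\leq3c$. \qed

\subsection{Proof of (iii)}

We shall construct a solution of \eqref{burgers} that passes through stationary states $u_n$ of increasing levels $K_n$. After it leaves $u_n$, the force must be almost invisible to the truncation at level $K_n$. The obstacle is that the low modes of $u_n$ overshoot near the jumps, so they need not be the low modes of a step function of nearly the same amplitude. We remove the overshoot with the Reynolds stress of a short wave packet. This device is borrowed from convex integration \cite{dls} and from the control of fluid equations through a restricted set of modes \cite{as}.

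\begin{lemma}\label{lem:repair}
Let $v$ be a step function with values $\pm c$, and let $u_K$ be the corresponding multiples of the states in (i). For every $\eta>0$ and all large $K$ there are a time $\Delta\leq\eta$ and a smooth path $w:[0,\Delta]\to\cP_{4K}$ such that
\[
w(0)=u_K,\qquad w(\Delta)\in\cP_K,\qquad\|w(\Delta)\|_\infty\leq c+\eta,\qquad\sup_t\|w(t)-u_K\|_2\leq\eta .
\]
The force $f=\partial_tw+w\,\partial_xw$ satisfies $P_Kf=0$ and $\int_0^\Delta\|f\|_2\dd t\leq\eta$.
\end{lemma}

{\it Proof.} By the scaling $w\mapsto c\,w(ct,x)$, we may take $c=1$. Constants in this proof may depend on $v$ and $\eta$.

The function $U-\sgn(X)(1-h(|X|))$ is odd, vanishes at infinity, and has spectrum in $[-1,1]$. Dilating and cutting off as in Lemma \ref{lem:space}, we approximate it uniformly within $\eta/4$ by an odd element of $\cB_0$. That element is the derivative of some $\Psi_0\in\cB_0$, and then $|U-\Psi_0'|\leq1+\eta/4$.

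The function $\omega(X)=(X-\sin X)/X^3$ is comparable to $(1+X^2)^{-1}$ and has spectrum in $[-1,1]$. Put
\[
\Psi_\pm(X)=\pm\Psi_0(X)+A\,\omega(aX).
\]
Choose $A$ so large that $\Psi_\pm\geq0$ for all $a\in(0,\frac12]$. Then choose $a$ so small that $|\pm U-\Psi_\pm'|\leq1+\eta/2$. In the notation of \eqref{poisson}, define
\[
\Phi(x)=N^{-1}\sum_j[\Psi_{s_j}](x-x_j).
\]
This is a nonnegative element of $\cP_K$. By \eqref{profile} and direct estimation,
\begin{gather*}
\|u_K-\Phi'\|_\infty\leq1+\eta/2+o(1),\\
\|\Phi\|_\infty=O(N^{-1}),\qquad\|\Phi\|_1=O(N^{-2}),\qquad\|\Phi'\|_2\leq C_1N^{-1/2}.
\end{gather*}

Write $\Phi=|p(e^{ix})|^2$ with $\deg p\leq K$. Take $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and let $\Delta=\vartheta/N$, where $\vartheta$ is a small constant to be chosen. Define
\[
W(t,x)=2\Delta^{-1/2}\chi(t/\Delta)\re\big(p(e^{ix})e^{3iKx}\big),
\]
and let $\ell(t)\in\cP_K$ solve
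\[
\partial_t\ell+\tfrac12P_K\partial_x(\ell^2)=-\Delta^{-1}\chi(t/\Delta)^2\,\Phi',\qquad\ell(0)=u_K .
\]
Set $w=\ell+W$. The frequencies of $W$ satisfy $3K\leq|k|\leq4K$. Hence $P_K(\ell W)=0$ and $\frac12P_K(W^2)=\Delta^{-1}\chi^2\Phi$, so that $P_Kf=0$.

To estimate $\ell$, write $\ell=u_K-\big(\int_0^{t/\Delta}\chi^2\big)\Phi'+y$. Since $u_K$ is stationary,
\[
\partial_ty=-\tfrac12P_K\partial_x\big((\ell-u_K)(\ell+u_K)\big),\qquad y(0)=0 .
\]
As long as $\|y\|_2\leq C_1N^{-1/2}$, the inequality $\|\varphi\|_\infty\leq\sqrt{2N}\|\varphi\|_2$ on $\cP_K$ bounds $\ell$ uniformly. Then $\|\partial_ty\|_2\leq C_2N^{1/2}$, with $C_2$ independent of $\vartheta$. For small $\vartheta$ it follows that $\|y\|_2\leq C_2\vartheta N^{-1/2}$ and $\|y\|_\infty\leq\eta/4$ on all of $[0,\Delta]$. Since $W(\Delta)=0$, the assertions about $w(\Delta)$ hold for large $K$.

With $\vartheta$ now fixed, $W$ is uniformly bounded, and both $\sup_t\|W\|_2$ and $\int_0^\Delta\|\partial_tW\|_2\dd t$ are $O(N^{-1/2})$. Thus $w$ is uniformly bounded and $\sup_t\|w-u_K\|_2\to0$. Finally, $f=\partial_tW+\frac12Q_K\partial_x(w^2-1)$, and $w^2$ has degree at most $8K$. Therefore
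\[
\int_0^\Delta\|f\|_2\dd t\leq O(N^{-1/2})+4\vartheta\sup_t\|w^2-1\|_2\longrightarrow0.\qquad\qed
\]

Let $\eta_n=4^{-n}\eta_0$, where $\eta_0\in(0,1)$ is small. Put $c_1=1$ and $c_{n+1}=c_n+\eta_n$. Below, $C$ denotes absolute constants. Start with $v_1=\sgn\sin x$. Choose $K_1$ so large that the state $u_1$ given by (i) is within $\eta_1$ of $v_1$ in $L^2$, and that Lemma \ref{lem:repair} applies to it with $\eta=\eta_1$. We take $u_0=u_1$ and $t_1=0$.

Suppose that a path $u(t)\in\cP_{K_n}$ has been defined on $[0,t_n]$. Suppose also that it ends at a stationary state $u_n$ of level $K_n$, with $\|u_n\|_2=c_n$, to which Lemma \ref{lem:repair} applies with $\eta=\eta_n$. By continuous dependence for ordinary differential equations, there is $\epsilon_n>0$ with the following property. Every solution of the level $K_n$ system that starts at $u_n$, and is driven by a force of $L^1_tL^2_x$ norm at most $4\epsilon_n$, stays within $\eta_n$ of $u_n$ for a time $n$. We require also that $\epsilon_n\leq\eta_n$, and that $\epsilon_n\leq\epsilon_{n-1}/2$ if $n\geq2$. The path is continued in two stages.

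First we follow the path of Lemma \ref{lem:repair}. It ends at some $a_n\in\cP_{K_n}$ with $\|a_n\|_\infty\leq c_{n+1}$ and $\|a_n-u_n\|_2\leq\eta_n$. By weak-$*$ density, there is a step function $v_{n+1}$ with values $\pm c_{n+1}$ such that
\[
\|P_{K_n}v_{n+1}-a_n\|_2\leq\epsilon_n/2 .
\]
Choose $K_{n+1}\geq4K_n$ so large that the corresponding stationary state $u_{n+1}$ is within $\epsilon_n/2$ of $v_{n+1}$, and that Lemma \ref{lem:repair} applies to it with $\eta=\eta_{n+1}$. Then $\|P_{K_n}(u_{n+1}-a_n)\|_2\leq\epsilon_n$. With the normalized inner product,
\[
\|u_{n+1}-a_n\|_2^2=c_{n+1}^2-\|a_n\|_2^2-2\langle a_n,P_{K_n}(u_{n+1}-a_n)\rangle\leq C\eta_n .
\]

Second, we follow the straight segment from $a_n$ to $u_{n+1}$. We traverse it in a time at most $\eta_n$, and so quickly that $\int\|u\,\partial_xu\|_2\dd t\leq\epsilon_n$ along it. This defines $t_{n+1}$ and completes the induction.

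Put $f=\partial_tu+u\,\partial_xu$ for $t<t_*:=\lim t_n$. The two stages together give
\[
\int_{t_n}^{t_{n+1}}\|f\|_2\dd t\leq C\sqrt{\eta_n},\qquad
\int_{t_n}^{t_{n+1}}\|P_{K_n}f\|_2\dd t\leq2\epsilon_n .
\]
Also $\|u(t)-u_n\|_2\leq C\sqrt{\eta_n}$ for $t_n\leq t<t_*$. Hence $u(t)$ converges in $L^2$ as $t\uparrow t_*$ to some $v_\infty$. Since $v_n\to v_\infty$ as well, $|v_\infty|$ is constant. We set $u(t)=v_\infty$ and $f(t)=0$ for $t\geq t_*$. Then $u\in C([0,\infty),L^2)$ is a weak solution of \eqref{burgers}. For small $\eta_0$, the bounds stated in (iii) hold. They imply that $v_\infty$ is not constant, so $u$ is not the entropy solution.

It remains to identify the Galerkin solutions. For $t\leq t_n$ we have $u(t)\in\cP_{K_n}$. Applying $P_{K_n}$ to \eqref{burgers}, we see that $u^{K_n}=u$ on $[0,t_n]$. After that time,
\[
\int_{t_n}^\infty\|P_{K_n}f\|_2\dd t\leq\sum_{m\geq n}2\epsilon_m\leq4\epsilon_n .
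\]
So $u^{K_n}(t)$ stays within $\eta_n$ of $u_n$ for $t_n\leq t\leq n$. Therefore $\sup_{t\leq n}\|u^{K_n}(t)-u(t)\|_2\leq C\sqrt{\eta_n}$. \qed

\subsection{Proof of (iv)}

For a distribution $w$ on $\T$ and $0<\alpha<1$, put
\[
|w|_\alpha=|\widehat w(0)|+\big\|\partial_x^{-1}\big(w-\widehat w(0)\big)\big\|_{C^\alpha},
\]
where the primitive has mean zero. By the Arzel\`a--Ascoli theorem, a uniformly bounded sequence that converges weakly also converges in each of these norms.

Start from a non-constant stationary state $u_1$ of some level $K_1$. Given a stationary state $u_n$ of level $K_n$, choose $\epsilon_n>0$ with the following property. Every unforced solution of the level $K_n$ system that starts within $2\epsilon_n$ of $u_n$ in $L^2$ stays within $2^{-n}$ of it for a time $n$. We require also that $\epsilon_n\leq\epsilon_{n-1}/2$ if $n\geq2$, and that $2\epsilon_1$ is less than the distance from $u_1$ to the constants.

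Apply the proof of (ii) with $v=u_n$ and $c=\|u_n\|_\infty$. It gives a stationary state $u_{n+1}$ of some level $K_{n+1}>K_n$ such that
\[
\|P_{K_n}u_{n+1}-u_n\|_2\leq\epsilon_n,\qquad|u_{n+1}-u_n|_{n/(n+1)}\leq2^{-n}.
\]
The sequence $u_n$ converges in every norm $|\cdot|_\alpha$ to a distribution $u_0$ of the required form. Moreover
\[
\|P_{K_n}u_0-u_n\|_2\leq\sum_{m\geq n}\epsilon_m\leq2\epsilon_n .
\]
The case $n=1$ shows that $u_0$ is not constant. For every $n$, the solution of \eqref{galerkin} with $K=K_n$ and $f=0$ satisfies $\|u^{K_n}(t)-u_n\|_2\leq2^{-n}$ for $t\leq n$. Hence $u^{K_n}(t)\to u_0$ in distributions, locally uniformly in $t$.

The solution given by Hopf's formula is a bounded entropy solution on every time interval $[t_0,\infty)$ with $t_0>0$. It cannot be stationary and non-constant, so it differs from this limit. \qed

\end{document}
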